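\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\newtheorem{IntroCor}[IntroThm]{Corollary}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bl}{\bullet}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
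\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The cohomology rings of Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the rational cohomology ring, with its weight filtration, of every
Richardson variety in every flag variety $G/P$. For the Grassmannian Richardson
variety of a skew shape with $k$ rows, the answer is the cohomology of an
explicit finite-dimensional differential graded algebra built from Schur
polynomials in $k$ variables. For straight shapes this ring is a truncation of
the symmetric functions. For ribbons it is a truncation of the quasisymmetric
functions, by a theorem of Gonzales--Le--Lowen.

We also give a Hochster-type formula for the Betti numbers over any field, with
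an error of lower order for fixed $k$, in terms of configuration spaces of rods
on a line. Every finite homotopy type occurs in this formula. As a consequence,
for each prime $p$, a positive proportion of the integral cohomology of a
Grassmannian Richardson variety can be $p$-torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The topology of Schubert varieties has been understood since Ehresmann
decomposed them into even-dimensional cells in 1934 \cite{Ehr34}. For the
Schubert variety $\Omega_\lambda$ in a Grassmannian, the decomposition has three
familiar consequences.
\begin{enumerate}
\item The cohomology ring is the ring of symmetric functions modulo the Schur
functions $s_\nu$ with $\nu\nsubseteq\lambda$.
\item The Betti numbers count the partitions contained in $\lambda$.
\item There is no odd cohomology and no torsion.
\end{enumerate}
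A \textbf{Richardson variety} \cite{Ric92} is the intersection of a Schubert
variety with an opposite Schubert variety. Richardson varieties represent
products of Schubert classes, so they are basic objects of Schubert calculus.
They come with no cell decomposition, however, and their cohomology is usually
not a quotient of that of the ambient flag variety.

In the Grassmannian, Richardson varieties are indexed by skew shapes. Gonzales,
Le and Lowen \cite{GLL26} pointed out how little is known about their cohomology
and settled the toric case, in which the shape is a ribbon. They proved analogs
of (1)--(3), with quasisymmetric functions replacing symmetric functions and
subwords of a binary string replacing partitions.

This paper treats the general case. We prove a version of (1), with rational
coefficients, for every Richardson variety in every flag variety. For every skew
shape we prove two versions of (2), one exact in a range of low weights and one
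asymptotic in all degrees. We also show that (3) can fail on a positive
proportion of the cohomology.

\subsection{Summary of main results}\label{ssec:results}
Let $G$ be a connected complex reductive group, with Borel subgroup $B$, maximal
torus $T\subseteq B$ and Weyl group $W$. A set $K$ of simple reflections
determines a parabolic subgroup $P_K$, a subgroup $W_K\subseteq W$ and a set
$W^K$ of minimal coset representatives. For $u\le w$ in $W^K$, let
$\Omega_w^u=\Omega_w\cap\Omega^u\subseteq G/P_K$ be the Richardson variety, where
$\dim\Omega_w=\ell(w)$. Write $\sigma^v$ for the cohomology class of the opposite
Schubert variety $\Omega^v$.

A \textbf{word} is a sequence $\bJ=(J_1,\dots,J_m)$, $m\ge0$, of nonempty sets of
simple reflections. A \textbf{morphism} from $\bJ$ to $\bJ'=(J'_1,\dots,J'_{m'})$
is a weakly increasing map $\phi\colon[m+1]\to[m'+1]$ such that
\[
\phi(m+1)=m'+1\qquad\text{and}\qquad J_i\subseteq J'_{\phi(i)}\ \text{ for }i\le m,
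\qquad\text{where }J'_{m'+1}\coloneqq K.
\]
Let $\cW_w$ be the category of words with
$P_{J_1}\cdots P_{J_m}\subseteq\overline{BwP_K}$. Let $\Lambda=H^\bl(BT,\Q)$, a
polynomial ring generated in degree $2$, and let $\Lambda^J$ be its ring of
$W_J$-invariants. Put
\[
\Lambda(\bJ)=\Q\otimes_{\Lambda^{J_1}}\Lambda\otimes_{\Lambda^{J_2}}\cdots
\otimes_{\Lambda^{J_m}}\Lambda,\qquad
R_u(\bJ)=\Lambda(\bJ)\big/\Ann(\sigma^v\mid v\in W^K,\ v\ge u),
\]
where Schubert classes act through the last factor. Number the factors
$0,\dots,m$. A morphism $\phi$ gives a ring map $\Lambda(\bJ')\to\Lambda(\bJ)$
that multiplies factor $j$ into factor $\#\{i\mid\phi(i)\le j\}$. This makes $R_u$
a contravariant functor from $\cW_w$ to finite-dimensional graded rings.

\begin{IntroThm}\label{thm:general}
For every Richardson variety there is an isomorphism of graded rings
\[
H^\bl(\Omega_w^u,\Q)\;\cong\;\bigoplus_{e\ge0}\ \lim\nolimits^e_{\cW_w}R_u .
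\]
The degree $2r$ part of $\lim^eR_u$ is the graded piece of weight $2r$ in
$H^{2r+e}(\Omega_w^u,\Q)$.
\end{IntroThm}

Here $\lim^e$ is the $e$-th derived limit. The category depends only on $w$, and
the functor only on $u$. Although $\cW_w$ is infinite, for $G/B$ we give an
explicit bound on the lengths of the words that are needed
(Remark~\ref{rmk:finite}).

In the Grassmannian there is a much smaller model. Let $\mu\subseteq\lambda$ be
partitions in the $k\times(n-k)$ rectangle, and let
$X_{\lambda/\mu}\subseteq\Gr(k,n)$ be the Richardson variety. Put
\[
a_i=\mu_{k+1-i}+i,\qquad b_i=\lambda_{k+1-i}+i\qquad(1\le i\le k).
\]
A subset $J\subseteq[k-1]$ divides $[k]$ into intervals, called \textbf{blocks},
with $i$ and $i+1$ in the same block exactly when $i\in J$. Let $S_J\subseteq S_k$
be the subgroup preserving each block, and let $b^J_i$ be the minimum of $b$ on
the block of $i$. In $\Q[x_1,\dots,x_k]$, with $\deg x_i=2$, consider the ideals
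\[
\mathfrak h_J=\bigl(h_{b^J_i-i+1}(x_1,\dots,x_i)\mid 1\le i\le k\bigr),\qquad
\mathfrak s=\bigl(s_\nu(x_1,\dots,x_k)\mid\nu\supseteq\mu\bigr).
\]
Here $h_d$ is the complete homogeneous polynomial, with $h_0=1$ and $h_d=0$ for
$d<0$. Define
\[
R_J=\Q[x_1,\dots,x_k]\big/(\mathfrak h_J:\mathfrak s).
\]
We will see that $S_J$ acts on $R_J$, and that $R_L$ is a quotient of $R_J$ when
$J\subseteq L$. Now form the algebra
\[
\cA_{\lambda/\mu}=\bigoplus_{I\subseteq J\subseteq[k-1]}R_J^{S_I}\,\omega_{I,J},
\qquad(f\omega_{I,J})(g\omega_{J,L})=(-1)^{\mathrm{inv}}fg\,\omega_{I,L}.
\]
The symbol $\omega_{I,J}$ has degree $|J\setminus I|$, the exponent
$\mathrm{inv}$ counts the pairs $i>j$ with $i\in J\setminus I$ and
$j\in L\setminus J$, and $\omega_{I,J}\omega_{J',L}=0$ for $J\ne J'$. The
differential is the graded commutator with $\sum_{|J\setminus I|=1}\omega_{I,J}$.

\begin{IntroThm}\label{thm:grass}
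For every skew shape there is an isomorphism of graded rings
\[
H^\bl(X_{\lambda/\mu},\Q)\cong H^\bl(\cA_{\lambda/\mu}).
\]
The weight of a class is the degree of its polynomial coefficients.
\end{IntroThm}

In particular, the pure quotient of the cohomology, where weight equals degree,
is the ring
\begin{equation}\label{eq:pure}
\bigl\{f\in R_\varnothing\ \big|\ \text{for each $i$, the image of $f$ in
$R_{\{i\}}$ is symmetric in $x_i$ and $x_{i+1}$}\bigr\}.
\end{equation}
For a straight shape this is the ring in (1), tensored with $\Q$. For a connected
ribbon it is the truncation of the quasisymmetric functions found in
\cite{GLL26}. For other shapes there can be further classes.

\subsection{Betti numerology}
Let $\cN$ be the simplicial complex of those $J\subseteq[k-1]$ such that
$a_j\le b_i$ for every block $[i,j]$ of $J$. For $A\subseteq[k-1]$, let $\cN|_A$ be
the induced subcomplex, and let
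\[
r_A(q)=\sum q^{c_1+\dots+c_k},
\]
where the sum is over $c\in\Z_{\ge0}^k$ with $\{i\mid c_i>c_{i+1}\}=A$. This is the
principal specialization of a ribbon Schur function. We write $\gr_j$ for the
graded piece of weight $j$.

\begin{IntroCor}\label{cor:stable}
Let $r_0$ be the least nonnegative number of the form $b_i-a_j$ with $i\le j$.
Then for every $e$,
\[
\sum_r\dim\gr_{2r}H^{2r+e}(X_{\lambda/\mu},\Q)\,q^r\ \equiv
\sum_{A\subseteq[k-1]}\dim\widetilde H^{e-1}(\cN|_A,\Q)\;r_A(q)\pmod{q^{r_0+1}}.
\]
\end{IntroCor}

To describe all degrees, we place $k$ rods of lengths $\rho_1,\dots,\rho_k$ on a
line, allowing them to overlap. Write $y_{(i)}$ for the $i$-th smallest coordinate
of $y\in\R^k$. The \textbf{rod space} is
\[
C(\rho)=C_{a,b}(\rho)=\bigl\{y\in\R^k\ \big|\ y_{(i)}\ge a_i\text{ and }
(y+\rho)_{(i)}\le b_i\text{ for all }i\bigr\}.
\]
Thus $\mu$ bounds the left ends of the rods and $\lambda$ bounds their right ends.

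\begin{IntroThm}\label{thm:rods}
For each $k\ge2$ there is a constant $\gamma_k$ such that, for every Richardson
variety $X_{\lambda/\mu}\subseteq\Gr(k,n)$, every field $\F$ and every $m$,
\[
\Bigl|\,\dim H^m(X_{\lambda/\mu},\F)-\sum_\rho\dim H^{m-2|\rho|}(C(\rho),\F)\Bigr|
\le\gamma_k\,n^{k-2}.
\]
The sum is over all partitions $\rho$ with at most $k$ parts.
\end{IntroThm}

Suppose that all $k$ rows of $\lambda/\mu$ are nonempty. Then the Euler
characteristic of $X_{N\lambda/N\mu}$, which counts the partitions between $N\mu$
and $N\lambda$, has order $N^k$. The cohomology occupies $O(N)$ degrees, so the
errors add up to $O(N^{k-1})$. Hence Theorem~\ref{thm:rods} determines the Betti
numbers to leading order.

\begin{Ex}
Let $\lambda/\mu=(2N,2N,N)/(N)$ with $N\ge4$. Then $\cN$ consists of two points and
$r_0=N-1$. Corollary~\ref{cor:stable} shows that $H^7\ne0$, so the variety has no
affine paving. After rescaling by $N$ and letting $N$ grow, the rods lie in
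$[0,2]$, with at least one inside $[0,1]$ and at least one inside $[1,2]$. If all
three lengths lie in $(0,1)$, the rod space is homotopy equivalent to a circle. If
two lie in $(0,1)$ and one lies in $(1,2)$, it has two contractible components. If
two exceed $1$, it is empty. So the even and odd Betti numbers add up to
$\frac76N^3+O(N^2)$ and $\frac16N^3+O(N^2)$ respectively.
\end{Ex}

In general the terms in Theorem~\ref{thm:rods} can be arbitrarily complicated.

\begin{IntroThm}\label{thm:universal}
Let $\cK$ be a nonempty finite simplicial complex. There are a skew shape
$\lambda/\mu$ with $k\ge2$ rows and a constant $c>0$ with the following property.
For all large $N$, at least $cN^k$ of the rod spaces of $N\lambda/N\mu$ have a union
of components homotopy equivalent to $\cK$.

Consequently, for each prime $p$ there are a skew shape with $k$ rows and a
constant $c'>0$ such that, for large $N$, the group
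$H^\bl(X_{N\lambda/N\mu},\Z)$ has rank $O(N^k)$ and its $p$-torsion needs at least
$c'N^k$ generators.
\end{IntroThm}

\subsection{Relation to the literature}
The closest earlier work is \cite{GLL26}. For ribbons it gives more than we do,
since it works over $\Z$ and provides a basis of effective classes. Buch
\cite{Buc26} computed the Picard group and the Chow group of curves of cominuscule
Richardson varieties. Anderson and Payne \cite{AP26} proved, for all complex
projected Richardson varieties, that the Picard group equals $H^2$ and is dual to
the Chow group of curves. The intersection cohomology of a Richardson variety is
expressed by Kazhdan--Lusztig polynomials \cite{Pro18}, and the cohomology of open
Richardson varieties is related to link homology \cite{GL24}. We know of no
earlier description of the ordinary cohomology of a general closed Richardson
variety, even in the Grassmannian.

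Several of our ingredients come from elsewhere. The ideals spanned by the classes
$\sigma^v$ with $v\ge u$ were studied by Reiner, Woo and Yong \cite{RWY11}. The
category of words for $G/B$ is that of Tao and Travkin \cite{TT20}, up to our
exclusion of empty letters. Proposition~\ref{prop:words} is a topological
counterpart of their colimit theorem, and we give a direct proof of it. The purity
argument in Lemma~\ref{lm:pure} goes back to Springer \cite{Spr84} and Ginzburg
\cite{Gin91}. The splitting by descent sets in Lemma~\ref{lm:flags} follows
Solomon \cite{Sol66} and Davis \cite{Dav87}. Theorem~\ref{thm:rods} has the form of
Hochster's formula \cite{Hoc77}. Its proof combines the comparison of a quotient by
$GL_k$ with a quotient by a torus, as in \cite{ES89,Mar00}, with the principle that
stabilizers control the growth of equivariant cohomology \cite{Qui71}. The
construction behind Theorem~\ref{thm:universal} was suggested by the constraint
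logic of Hearn and Demaine \cite{HD05}.

\subsection{Summary of proof strategy}
The starting point, in Section~\ref{sec:covers}, is that only one of the two
Schubert varieties has to be resolved. If a smooth projective $B$-variety maps
equivariantly to $G/P_K$, then the preimage of $\Omega^u$ may be singular, but its
cohomology is the quotient by an explicit annihilator. It therefore suffices to
glue $\Omega_w$ from smooth $B$-varieties. Section~\ref{sec:rings} does this with
Bott--Samelson varieties in general, and with a cube of Kempf--Laksov varieties in
the Grassmannian. Section~\ref{sec:rods} is independent of these arguments. It
compares $X_{\lambda/\mu}$ with a union of products of projective spaces, whose
homology is given exactly by rod spaces.

\section{Preliminaries}
We work over $\C$ with the analytic topology. Varieties may be reducible or empty.
Coefficients are rational until Section~\ref{sec:rods}, and \textbf{acyclic} means
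having the homology of a point.

\subsection{Flag varieties}\label{ssec:flag}
Let $B^-$ be the opposite Borel subgroup. For $v\in W^K$ we write
$\mathring\Omega_v=BvP_K/P_K$ and $\mathring\Omega^v=B^-vP_K/P_K$ for the cells, and
$v$ for their common fixed point. A unipotent subgroup $U_v\subseteq B$ acts simply
transitively on $\mathring\Omega_v$. The open chart $vB^-P_K/P_K$ is an affine space
that contains $\mathring\Omega^v$ as a closed subset, and a one-parameter subgroup
of $T$ contracts it linearly to $v$. An \textbf{ideal} of $W$ is a subset that is
closed downward in Bruhat order, and $\Des(v)$ is the right descent set of $v$.

We use the following contraction principle. Suppose that $\C^\times$ contracts an
affine space linearly to $0$, and that $\pi$ is a proper equivariant morphism from
$Z$ to this space. Then $H^\bl(Z)\cong H^\bl(\pi^{-1}(0))$. Indeed, the preimages of
closed balls about $0$ are deformation retracts of $Z$, and they form a
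neighborhood basis of the fiber.

In $\Gr(k,n)$, write $\C^{[p,q]}$ for the span of $e_p,\dots,e_q$. Then
$X_{\lambda/\mu}=\Omega_\lambda\cap\Omega^\mu$, where
\[
\Omega_\lambda=\{V\mid\dim V\cap\C^{[1,b_i]}\ge i\text{ for all }i\},\qquad
\Omega^\mu=\{V\mid\dim V\cap\C^{[a_i,n]}\ge k+1-i\text{ for all }i\}.
\]
The class of $\Omega^\nu$ is $s_\nu$ evaluated at the Chern roots of the dual
tautological bundle.

\subsection{Weights}
We need the following facts about Deligne's weight filtration \cite{Del71,Del74}.
\begin{itemize}
\item[(W1)] The weights of $H^i$ are at most $i$ for a projective variety and at
least $i$ for a smooth variety. If $U$ is open in a smooth projective variety $Z$,
then the weight $i$ part of $H^i(U)$ is the image of $H^i(Z)$.
\item[(W2)] For a simplicial variety $Y_\bl$, the spectral sequence
$H^j(Y_e)\Rightarrow H^{j+e}(|Y_\bl|)$ is one of mixed Hodge structures, functorial
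in $Y_\bl$. Morphisms of mixed Hodge structures are strict for the weight
filtration.
\item[(W3)] For any variety $X$, the rings $H^\bl(X)$ and $\gr H^\bl(X)$ are
isomorphic, compatibly with the weight filtration.
\end{itemize}
For (W3), Deligne's splitting gives a filtered ring isomorphism over $\C$ that
induces the identity on graded pieces. Such isomorphisms form a torsor under a
unipotent group over $\Q$, so one of them is rational.

\subsection{Homotopy colimits}
Let $Y$ be a functor from a small category $\cC$ to spaces. Then $\hocolim Y$ is the
realization of the simplicial space $[e]\mapsto\coprod_{c_0\to\dots\to c_e}Y(c_0)$.
We use three standard facts \cite{Seg68,BK72,CS02}.
\begin{itemize}
\item[(H1)] The skeletal filtration gives a multiplicative spectral sequence
$E_2^{e,j}=\lim^eH^j(Y)\Rightarrow H^{e+j}(\hocolim Y)$. It is dual to a spectral
sequence in homology whose $E^2$ page consists of derived colimits.
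\item[(H2)] If $\Phi\colon\cC'\to\cC$ is a functor and all undercategories
$c\downarrow\Phi$ are contractible, then $\hocolim(Y\circ\Phi)\simeq\hocolim Y$.
\item[(H3)] A homotopy colimit over the Grothendieck construction of a diagram of
categories $q\mapsto\cC_q$ is equivalent to $\hocolim_q\hocolim_{\cC_q}$.
\end{itemize}

\subsection{The cube}\label{ssec:cube}
Let $K$ be a finite ordered set. A pair $I\subseteq J\subseteq K$ indexes the face of
$[0,1]^K$ on which $z_i=1$ for $i\in I$ and $z_i=0$ for $i\notin J$. Let $\square_K$ be
the poset of faces, with an arrow from each face to each of its subfaces. Thus
$(I,J)\to(I',J')$ when $I\subseteq I'\subseteq J'\subseteq J$.

The cellular chain complexes of the closed faces form a projective resolution of
the constant functor. So derived limits and colimits over $\square_K$ are computed
by cellular complexes with one summand for each face. For a contravariant functor
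to rings, the cup product is computed by the cubical diagonal
\begin{equation}\label{eq:diagonal}
(I,L)\longmapsto\sum_{I\subseteq J\subseteq L}(-1)^{\mathrm{inv}}\,(I,J)\otimes(J,L),
\end{equation}
since this is a chain map from the resolution to its tensor square.

\begin{Lm}\label{lm:cube}
Let $\cN$ be a nonempty family of subsets of $K$ that is closed under taking
subsets, and let $A\subseteq K$. The cellular complex spanned by the faces $(I,J)$
with $J\in\cN$ and $I\cap A=\varnothing$ has $e$-th homology
$\widetilde H_{e-1}(\cN|_A)$.
\end{Lm}
\begin{proof}
This is the chain complex of a pair $(Q,Q')$, where $Q$ consists of the points with
support in $\cN$, and $Q'$ consists of those points of $Q$ with $z_i=1$ for some
$i\in A$. Scaling the coordinates outside $A$ to zero is a deformation retraction of
pairs. The relative cells that remain are the $(\varnothing,J)$ with $J\in\cN|_A$.
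They span the augmented chain complex of $\cN|_A$, shifted by one.
\end{proof}

\section{Acyclic covers}\label{sec:covers}

\subsection{Resolving one Schubert variety}

\begin{Lm}\label{lm:pure}
Let $Z$ be a smooth projective $B$-variety and $\pi\colon Z\to G/P_K$ an equivariant
morphism. Put $Y=\pi^{-1}(\Omega^u)$. Then restriction induces an isomorphism
\[
H^\bl(Z)\big/\Ann(\pi^*\sigma^v\mid v\ge u)\ \cong\ H^\bl(Y).
\]
In particular, $H^j(Y)$ is pure of weight $j$.
\end{Lm}
\begin{proof}
Put $Z_v=\pi^{-1}(\mathring\Omega^v)$. The image of $d\pi$ at a point $z$ contains the
tangent space of the $B$-orbit of $\pi(z)$, and $B$-orbits are transverse to
$B^-$-orbits. So $\pi$ is transverse to $\mathring\Omega^v$, and $Z_v$ is smooth of
codimension $\ell(v)$.

We claim that $H^\bl(Z)\to H^\bl(Z_v)$ is surjective. Let $U\subseteq Z$ be the
preimage of the open chart at $v$. By the contraction principle, the inclusions
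$\pi^{-1}(v)\subseteq Z_v\subseteq U$ induce isomorphisms on cohomology. The fiber is
projective and $U$ is smooth, so $H^i(U)$ is pure of weight $i$. The claim now
follows from (W1).

List $W^K$ as $v_1,v_2,\dots$, first the elements $v\ge u$ by decreasing length, and
then the others by decreasing length. Each $Y_j=Z_{v_1}\cup\dots\cup Z_{v_j}$ is
closed, and $Y$ is one of these sets. For $v=v_j$ there is a long exact sequence of
cohomology with supports
\[
\cdots\to H^i_{Y_{j-1}}(Z)\to H^i_{Y_j}(Z)\to H^i_{Z_v}(Z\setminus Y_{j-1})
\cong H^{i-2\ell(v)}(Z_v)\to\cdots .
\]
Regard $\sigma^v$ as a class supported on $\Omega^v$, so that
$\pi^*\sigma^v\in H^\bl_{Y_j}(Z)$. By transversality it restricts to the Thom class
of $Z_v$. Hence for $f\in H^\bl(Z)$, the class $f\cdot\pi^*\sigma^v$ maps to $f|_{Z_v}$.
By the claim, the long exact sequence breaks into short exact sequences.

Induction on $j$ now shows that $H^\bl_Y(Z)\to H^\bl(Z)$ is injective, and that its
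image is the ideal $\mathfrak a$ generated by the $\pi^*\sigma^v$ with $v\ge u$. By
Poincar\'e--Lefschetz duality, this map is the transpose of the restriction
$H^\bl(Z)\to H^\bl(Y)$. So restriction is surjective with kernel $\mathfrak a^\perp$.
The orthogonal complement of an ideal under the Poincar\'e pairing is its
annihilator.
\end{proof}

\subsection{Gluing}

\begin{Df}
Let $\Omega\subseteq G/P_K$ be closed and $B$-stable. An \textbf{acyclic cover} of
$\Omega$ is a functor $Z$ from a small category $\cC$ to projective $B$-varieties,
together with compatible equivariant morphisms $\pi_c\colon Z(c)\to\Omega$, such that
$\hocolim_c\pi_c^{-1}(y)$ is acyclic for every $y\in\Omega$. It is \textbf{smooth} if
every $Z(c)$ is smooth.
\end{Df}

\begin{Lm}\label{lm:glue}
For an acyclic cover of $\Omega$ and any closed subvariety $V\subseteq G/P_K$, the map
$\hocolim_c\pi_c^{-1}(V)\to V\cap\Omega$ is an isomorphism on homology.
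\end{Lm}
\begin{proof}
Filter $\Omega$ by closed subsets, adding one cell $\mathring\Omega_v$ at a time. This
filters $V\cap\Omega$ and each $\pi_c^{-1}(V)$ by closed subvarieties, whose inclusions
are cofibrations. The action of $U_v$ gives isomorphisms
$\pi_c^{-1}(\mathring\Omega_v)\cong\mathring\Omega_v\times\pi_c^{-1}(v)$ over
$\mathring\Omega_v$, naturally in $c$. So on successive quotients our map is the
projection
\[
(V\cap\mathring\Omega_v)^+\wedge\bigl(\hocolim_c\pi_c^{-1}(v)\bigr)_+
\longrightarrow(V\cap\mathring\Omega_v)^+ .
\]
Here the superscript denotes one-point compactification and the subscript a disjoint
basepoint. This is a homology isomorphism by the K\"unneth theorem, and the five
lemma completes the proof.
\end{proof}

\begin{Prop}\label{prop:ring}
Let $Z$ be a smooth acyclic cover of $\Omega_w$, and put
$R(c)=H^\bl(Z(c))/\Ann(\pi_c^*\sigma^v\mid v\ge u)$. Then
$H^\bl(\Omega_w^u)\cong\bigoplus_e\lim^eR$ as graded rings, and
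$\lim^eR^j\cong\gr_jH^{j+e}(\Omega_w^u)$.
\end{Prop}
\begin{proof}
Put $X=\Omega_w^u$, $Y(c)=\pi_c^{-1}(\Omega^u)$ and $\mathcal Y=\hocolim Y$. By
Lemmas~\ref{lm:pure} and~\ref{lm:glue}, the spectral sequence (H1) reads
$\lim^eR^j\Rightarrow H^{e+j}(X)$. We show that it degenerates at $E_2$ and that its
filtration is the weight filtration.

Let $L$ be a finite simplicial subset of the nerve of $\cC$. The part $\mathcal Y_L$ of
$\mathcal Y$ lying over $L$ is the realization of a simplicial variety augmented to
$X$. Row $j$ of its spectral sequence is pure of weight $j$ by Lemma~\ref{lm:pure}. By
(W2), all differentials after $d_1$ vanish, and the skeletal filtration is the weight
filtration. The same then holds in homology.

The homology spectral sequence of $\mathcal Y$ is the direct limit of those of the
$\mathcal Y_L$, so it degenerates at $E^2$. Its filtration on $H_\bl(X)$ is the union of
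the images of the weight filtrations on the $H_\bl(\mathcal Y_L)$. For large $L$ the map
$H_\bl(\mathcal Y_L)\to H_\bl(X)$ is surjective. By strictness, the filtration on
$H_\bl(X)$ is the weight filtration. Dualizing gives a ring isomorphism
$\bigoplus_e\lim^eR\cong\gr H^\bl(X)$, and we conclude by (W3).
\end{proof}

\section{Cohomology rings}\label{sec:rings}

\subsection{A cube of flag varieties}
Both of our covers rest on one lemma. Let $E$ be an ideal of $W_K$. For $J\subseteq K$
put $E_J=\{v\mid vW_J\subseteq E\}$, which is again an ideal. For
$I\subseteq J\subseteq K$ put
\[
F_{I,J}=\bigcup_{v\in E_J}BvP_I/P_I\ \subseteq\ P_K/P_I .
\]
Inclusions and projections make this a functor on $\square_K$.

\begin{Lm}\label{lm:flags}
If $E$ is nonempty, then $\hocolim_{\square_K}F_{I,J}$ is acyclic.
\end{Lm}
\begin{proof}
The homology of $F_{I,J}$ has a basis of Schubert classes $[v]$, indexed by the
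$v\in E_J$ with $\Des(v)\cap I=\varnothing$. The map to $F_{I',J'}$ sends $[v]$ to $[v]$
if $\Des(v)\cap I'=\varnothing$, and to zero otherwise. So the cellular complex that
computes the $E^2$ page of (H1) is a direct sum over $v\in E$. The summand for $v$ is the
complex of Lemma~\ref{lm:cube} for
\[
\cN=\{J\mid vW_J\subseteq E\},\qquad A=\Des(v).
\]
Since $v$ is the largest element of $vW_A$, we have $A\in\cN$. Thus $\cN|_A$ is a full
simplex, and the summand is exact unless $A$ is empty. In that case $v$ is the
identity, and it contributes $\Q$ in degree zero.
\end{proof}

\subsection{Bott--Samelson varieties}
For a word $\bJ=(J_1,\dots,J_m)$, let $Z(\bJ)$ be the variety of sequences
$(y_0,\dots,y_m)$ in $G/B$ such that $y_0$ is the base point and $y_{i-1},y_i$ have the
same image in $G/P_{J_i}$. It is an iterated bundle of flag varieties, so it is smooth
and projective, with cohomology ring $\Lambda(\bJ)$. Define $d(\bJ)\in W$ by
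$BP_{J_1}\cdots P_{J_m}=\overline{Bd(\bJ)B}$. Note that $J_m\subseteq\Des(d(\bJ))$.

Let $D\subseteq W$ be an ideal with $DW_I=D$, and let $\Omega_I(D)\subseteq G/P_I$ be the
corresponding union of cells. Let $\cW_I(D)$ be the category of words with
$d(\bJ)\in D$, whose morphisms are defined as in Section~\ref{ssec:results} with $I$ in
place of $K$. We say that $\phi\colon\bJ\to\bJ'$ \textbf{deletes} the letters $J_i$ with
$\phi(i)=m'+1$. These form a suffix of $\bJ$, and each is contained in $I$. The morphism
$\phi$ acts on sequences by $y'_j=y_{\#\{i\mid\phi(i)\le j\}}$. This makes $Z$ a functor
on $\cW_I(D)$. The image of $y_m$ in $G/P_I$ defines compatible maps
$Z(\bJ)\to\Omega_I(D)$.

\begin{Prop}\label{prop:words}
The functor $Z$ on $\cW_I(D)$ is a smooth acyclic cover of $\Omega_I(D)$.
\end{Prop}
\begin{proof}
For $y\in G/P_I$, let $Z_y(\bJ)$ be the fiber of $Z(\bJ)$ over $y$, and let
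$\Phi_I(D,y)$ be the homotopy colimit of these fibers over $\cW_I(D)$. It is empty if
$y\notin\Omega_I(D)$. We must show that it is acyclic otherwise.

\emph{Step 1: the claim for $D$ does not depend on $I$.} Let $I\ne\varnothing$, and let
$y\in G/B$ have image $\bar y\in G/P_I$. The inclusion $\cW_\varnothing(D)\to\cW_I(D)$ is
covered by the inclusions $Z_y(\bJ)\subseteq Z_{\bar y}(\bJ)$. Appending the letter $I$ is
a functor $\cW_I(D)\to\cW_\varnothing(D)$, covered by the isomorphisms
$Z_{\bar y}(\bJ)\cong Z_y(\bJ I)$. We obtain maps in both directions between
$\Phi_\varnothing(D,y)$ and $\Phi_I(D,\bar y)$. The inclusion $\bJ\to\bJ I$ in
$\cW_\varnothing(D)$ and the deletion $\bJ I\to\bJ$ in $\cW_I(D)$ are natural in $\bJ$ and
compatible with the maps on fibers. They give homotopies between the two composites
and the identity maps.

\emph{Step 2: reduction to principal ideals.} We induct on $|D|$. The claim is clear
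if $|D|\le1$. Suppose that $D=D'\cup D''$ for smaller ideals $D'$ and $D''$. Along a
morphism in $\cW_\varnothing(D)$ the element $d(\bJ)$ weakly increases. So
$\Phi_\varnothing(D,y)$ is the union of $\Phi_\varnothing(D',y)$ and
$\Phi_\varnothing(D'',y)$, which meet in $\Phi_\varnothing(D'\cap D'',y)$. The claim follows
from the Mayer--Vietoris sequence.

We may therefore assume that $D$ has a largest element $d$, which is not the identity.
Put $K=\Des(d)$, so that $DW_K=D$. By Step~1 and equivariance, it suffices to show that
$\Phi_K(D,v)$ is acyclic for $v\in W^K\cap D$.

\emph{Step 3: a cube of smaller ideals.} For $J\subseteq K$ put $D_J=D\setminus dW_J$.
This is an ideal, it is smaller than $D$, and $D_JW_J=D_J$. The categories $\cW_I(D_J)$
form a diagram of subcategories of $\cW_K(D)$ indexed by $\square_K$. Let $\mathcal G$ be
its Grothendieck construction. By (H3),
\[
\hocolim_{\mathcal G}Z_v\ \simeq\ \hocolim_{(I,J)\in\square_K}\
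\hocolim_{\cW_I(D_J)}Z_v .
\]
Let $V_I=vP_K/P_I$ be the fiber of $G/P_I\to G/P_K$ over $v$. By induction and
Lemma~\ref{lm:glue}, the inner homotopy colimit maps to $V_I\cap\Omega_I(D_J)$ by a
homology isomorphism, naturally in $(I,J)$. Translation by $v^{-1}$ identifies this
variety with $F_{I,J}$ for the ideal $E=\{z\in W_K\mid vz\ne d\}$. This ideal is nonempty
because $K$ is. By Lemma~\ref{lm:flags}, $\hocolim_{\mathcal G}Z_v$ is acyclic.

\emph{Step 4: cofinality.} By (H2), it remains to show that $\bJ\downarrow\mathcal G$ is
contractible for each $\bJ=(J_1,\dots,J_m)$ in $\cW_K(D)$. Put $\bJ_t=(J_1,\dots,J_t)$ and
$d_t=d(\bJ_t)$. Let $t_0$ be the last index with $J_{t_0}\nsubseteq K$, or $0$ if there is
none.

Every morphism $\bJ\to\bJ'$ factors uniquely as the deletion $\bJ\to\bJ_t$, for some
$t\ge t_0$, followed by a morphism that deletes nothing. If $d(\bJ')\in D_J$, then
$d_t\in D_J$. This factorization is natural, so it deforms $\bJ\downarrow\mathcal G$ onto
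the poset of triples $(I,J,t)$ with $t_0\le t\le m$ and $d_t\notin dW_J$. In this poset
there is an arrow $(I,J,t)\to(I',J',t')$ when $(I,J)\to(I',J')$, $t'\le t$, and
$J_{t'+1},\dots,J_t\subseteq I'$.

For fixed $(I,J)$ these triples form a disjoint union of chains. Its nerve contains, as
a deformation retract, the graph with the same vertices and an edge $[t-1,t]$ whenever
$J_t\subseteq I$. These graphs are functorial in $(I,J)$. By (H3), the whole poset is
therefore homotopy equivalent to
\begin{equation}\label{eq:telescope}
\bigcup_{t_0\le t\le m}Q_t\times\{t\}\ \cup\bigcup_{t_0<t\le m}Q'_t\times[t-1,t]
\ \subseteq\ [0,1]^K\times\R .
\end{equation}
Here $Q_t$ is the union of the faces $(I,J)$ with $d_t\notin dW_J$, and $Q'_t$ is the part
of $Q_t$ on which $z_i=1$ for all $i\in J_t$. We have
$Q'_t\subseteq Q_t\subseteq Q_{t-1}$.

If $d_t=d$, both sets are empty. Suppose that $d_t\ne d$. Then $Q_t$ is star-shaped about
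the origin. For $t>t_0$, both $d_t$ and $d$ are maximal in their cosets modulo $W_{J_t}$,
so $d_t\notin dW_{J_t}$. Hence $Q'_t$ is star-shaped about the vertex $(J_t,J_t)$. Finally,
$d_{t_0}\ne d$, because either $d_{t_0}$ is the identity or
$J_{t_0}\subseteq\Des(d_{t_0})$ is not contained in $\Des(d)$. Since the $d_t$ increase,
\eqref{eq:telescope} is a nonempty row of contractible sets in which consecutive sets
are joined by a cylinder on a contractible set. So it is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $D$ be the ideal with $\overline{BwP_K}=\bigcup_{v\in D}BvB$. Then $\cW_w=\cW_K(D)$ and
$\Omega_w=\Omega_K(D)$. Apply Proposition~\ref{prop:ring} to the cover of
Proposition~\ref{prop:words}.
\end{proof}

\begin{Rmk}\label{rmk:finite}
For $G/B$, the group $\lim^e R_u$ can be computed on the finite full subcategory $\cW'$ of
words of length at most $(e+2)\ell(w)$. To see this, it suffices to show that each
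$\bJ\downarrow\cW'$ is $e$-connected. Cut $\bJ$ into pieces and replace each piece by the
union of its letters. Call the set of cuts admissible if the resulting word lies in
$\cW_w$. Factoring a morphism through its image deforms $\bJ\downarrow\cW'$ onto the poset
of admissible sets of size less than $(e+2)\ell(w)$. Supersets of admissible sets are
admissible. A letter that does not increase $d$ can be merged with the letter before it,
so minimal admissible sets have size less than $\ell(w)$. Any $e+2$ of them therefore have
their union in the poset, and the nerve theorem gives the claim.
\end{Rmk}

\subsection{Kempf--Laksov varieties}
Return to $\Gr(k,n)$. For $J\subseteq[k-1]$ let
\[
Z_{\varnothing,J}=\bigl\{V_1\subset\dots\subset V_k\ \big|\ \dim V_i=i,\
V_i\subseteq\C^{[1,b^J_i]}\bigr\}.
\]
For $J=\varnothing$ this is the Kempf--Laksov resolution of $\Omega_\lambda$ \cite{KL74}.
The condition on $V_i$ for $i\in J$ follows from the condition at the end of its block.
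For $I\subseteq J$, let $Z_{I,J}$ be the variety obtained by forgetting the $V_i$ with
$i\in I$. It is empty or a tower of Grassmann bundles, and
$Z_{\varnothing,J}\to Z_{I,J}$ is a bundle of products of complete flag varieties. The
$Z_{I,J}$ form a functor on $\square_{[k-1]}$, and they map to $\Omega_\lambda$ by taking
$V_k$.

\begin{Lm}\label{lm:KL}
The varieties $Z_{I,J}$ form a smooth acyclic cover of $\Omega_\lambda$.
\end{Lm}
\begin{proof}
Fix $V\in\Omega_\lambda$, and choose a Borel subgroup of $GL(V)$ that preserves every
$V\cap\C^{[1,p]}$. The fiber of $Z_{\varnothing,\varnothing}$ over $V$ is a nonempty closed
union of Schubert cells in the flag variety of $V$. Let $E\subseteq S_k$ be the
corresponding ideal.

Fix the subspaces $V_i$ with $i\notin J$ and let the others vary. If $[p,q]$ is a block of
$J$, then the possible choices of $V_p$ span $V_q$. So all the resulting flags lie in
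$Z_{\varnothing,\varnothing}$ if and only if $V_q\subseteq\C^{[1,b_p]}$ for each block. This
shows that the fiber of $Z_{\varnothing,J}$ corresponds to $E_J$. Hence the fibers of the
$Z_{I,J}$ are the $F_{I,J}$, and Lemma~\ref{lm:flags} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grass}]
Put $x_i=-c_1(V_i/V_{i-1})$. The projective bundle formula gives
$H^\bl(Z_{\varnothing,J})=\Q[x]/\mathfrak h_J$. This includes the empty case: if $i$ is the
first index with $b^J_i<i$, then $b^J_i=i-1$ and $\mathfrak h_J$ contains $h_0=1$.

Let $Y_{I,J}\subseteq Z_{I,J}$ be the preimage of $\Omega^\mu$. Lemma~\ref{lm:pure} gives
$H^\bl(Y_{\varnothing,J})=R_J$. In particular $R_L$ is a quotient of $R_J$ for
$J\subseteq L$. The flag bundle formula gives
\[
R_J=\Q[x]\otimes_{\Q[x]^{S_I}}H^\bl(Y_{I,J})\qquad(I\subseteq J).
\]
So $S_J$ acts on $R_J$ by permuting the variables, and $H^\bl(Y_{I,J})=R_J^{S_I}$. By
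Lemma~\ref{lm:KL} and Proposition~\ref{prop:ring}, $H^\bl(X_{\lambda/\mu})$ is the derived
limit of the rings $R_J^{S_I}$ over $\square_{[k-1]}$. The cellular cochain complex of this
functor, with the product given by \eqref{eq:diagonal}, is $\cA_{\lambda/\mu}$.
\end{proof}

\begin{Ex}
For the ribbon $(3,2)/(1)$, the rings $R_\varnothing$, $R_{\{1\}}$ and $R_{\{1\}}^{S_2}$ have
Hilbert functions $(1,2,3,3,1)$, $(1,2,1)$ and $(1,1)$. The differential
$R_\varnothing\oplus R_{\{1\}}^{S_2}\to R_{\{1\}}$ is surjective. So the cohomology is the
ring \eqref{eq:pure}, with even Betti numbers $1,1,2,3,1$. After the initial $1$, these count
the subwords of $010$ by length, in agreement with \cite{GLL26}.
\end{Ex}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
In this proof, degree means ordinary polynomial degree. If $J\notin\cN$, then $b^J_j<a_j$
for some $j$. No point of $\Omega^\mu$ meets $\C^{[1,a_j-1]}$ in dimension $j$ or more, so
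$Y_{\varnothing,J}$ is empty and $R_J=0$.

Suppose that $J\in\cN$, and put $\beta=b^J$. Then $\beta_j-a_j\ge r_0$ for all $j$. We claim
that $R_J$ agrees with $\Q[x]$ in degrees at most $r_0$. Let
$\Delta=\prod_{i<j}(x_j-x_i)$, and let $\theta(g)$ be the coefficient of
$\prod_jx_j^{\beta_j-1}$ in $g\Delta$. The product of $h_{\beta_i-i+1}(x_1,\dots,x_i)$ with
the Vandermonde determinant in $x_1,\dots,x_i$ is the alternant with exponents
$0,\dots,i-2,\beta_i$. Each of its monomials is divisible by $x_p^{\beta_i}$ for some
$p\le i$, and $\beta_i\ge\beta_p$. Hence $\theta$ vanishes on $\mathfrak h_J$.

Let $f\ne0$ have degree at most $r_0$. Let $\prod_jx_j^{m_j}$ be its leading monomial in the
lexicographic order with $x_k>\dots>x_1$. Since $s_\mu\Delta=\det(x_i^{a_j-1})$, the leading
monomial of $fs_\mu\Delta$ is $\prod_jx_j^{m_j+a_j-1}$. This divides
$\prod_jx_j^{\beta_j-1}$. If $g$ is the quotient, then $\theta(gfs_\mu)\ne0$. So
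$fs_\mu\notin\mathfrak h_J$, which proves the claim.

In degrees at most $r_0$, therefore, $\cA_{\lambda/\mu}$ is the cellular complex
$\bigoplus_{I\subseteq J\in\cN}\Q[x]^{S_I}$. The Schubert polynomials with Lehmer code
$c\in\Z_{\ge0}^k$ form a basis of $\Q[x]$ and have degree $c_1+\dots+c_k$. Those whose code
has no descent in $I$ form a basis of $\Q[x]^{S_I}$ \cite{Mac91}. So the complex is a direct
sum over $c$. The summand for $c$ is dual to the complex of Lemma~\ref{lm:cube}, with $A$ the
descent set of $c$.
\end{proof}

\section{Rod spaces}\label{sec:rods}
Fix $k\ge2$ and a field $\F$. We write $h^m$ and $h^m_c$ for the dimensions of cohomology and
of compactly supported cohomology with coefficients in $\F$.

\subsection{A union of products of projective spaces}
A rod space is a union of boxes:
\begin{equation}\label{eq:boxes}
C(\rho)=\bigcup_{\sigma,\tau\in S_k}\ \prod_{l=1}^k\,[a_{\sigma(l)},\,b_{\tau(l)}-\rho_l].
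\end{equation}
Write $\Pb[p,q]=\Pb(\C^{[p,q]})$, which is empty if $p>q$, and define
\[
X^{\mathrm{ab}}=\bigcup_{\sigma,\tau\in S_k}\ \prod_{l=1}^k\Pb[a_{\sigma(l)},b_{\tau(l)}]
\ \subseteq\ (\Pb^{n-1})^k .
\]

\begin{Lm}\label{lm:abelian}
We have $h^m(X^{\mathrm{ab}})=\sum_{\rho\in\Z_{\ge0}^k}h^{m-2|\rho|}(C(\rho))$.
\end{Lm}
\begin{proof}
Let $\mathsf C[p,q]$ be the direct sum, over $d\ge0$, of the cellular chain complex of the
interval $[p,q-d]$ with integer vertices, shifted up by $2d$. We map $\mathsf C[1,n]$ to the
singular chains of $\Pb^{n-1}$. In the $d$-th summand, send a vertex $y$ to a fundamental
cycle of $\Pb[y,y+d]$. Send an edge $[y,y+1]$ to a chain in $\Pb[y,y+d+1]$ that bounds the
difference of the cycles at its ends. Such a chain exists because two hyperplanes in a
projective space are homologous. For all $p$ and $q$, this map restricts to a
quasi-isomorphism from $\mathsf C[p,q]$ to the chains of $\Pb[p,q]$.

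The cross product gives a map from $\mathsf C[1,n]^{\otimes k}$ to the chains of
$(\Pb^{n-1})^k$. It restricts to a quasi-isomorphism from $\bigotimes_l\mathsf C[p_l,q_l]$ to
the chains of $\prod_l\Pb[p_l,q_l]$. These subcomplexes are spanned by cells, and their
intersections correspond to intersections of the products. By Mayer--Vietoris and induction
on the number of products, the same holds for finite unions. By \eqref{eq:boxes}, the
subcomplex corresponding to $X^{\mathrm{ab}}$ is the direct sum over $\rho$ of the cellular
chains of $C(\rho)$, shifted up by $2|\rho|$.
\end{proof}

\subsection{Negligible strata}
Cut the columns of a $k\times n$ matrix before each $a_i$ and after each $b_i$. This gives
$2k+1$ bands, some of which may be empty. The \textbf{profile} of the matrix is the tuple
$(L_0,\dots,L_{2k})$ of the column spans of the bands. It is a point of
\[
\mathcal P=\Bigl(\coprod_{d=0}^k\Gr(d,\C^k)\Bigr)^{2k+1},
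\]
a variety that depends only on $k$. For $\Sigma\subseteq\mathcal P$, let $\widetilde\Sigma$ be
the set of matrices with profile in $\Sigma$. The torus $\T=(\C^\times)^k$ acts on matrices
by scaling the rows, and it acts compatibly on $\mathcal P$. Put $\T_1=\T\cap SL_k$.

\begin{Lm}\label{lm:small}
Let $\Sigma\subseteq\mathcal P$ be locally closed and $\T$-stable. There is a constant
$\gamma$, depending only on $\Sigma$, with the following property. Whenever $\widetilde\Sigma$
is locally closed and none of its matrices has a zero row, we have
$h^m_c(\widetilde\Sigma/\T_1)\le\gamma n^{k-2}$ for all $m$. If moreover $\Sigma$ has no
$\T$-fixed point, then $h^m_c(\widetilde\Sigma/\T)\le\gamma n^{k-2}$ for all $m$.
\end{Lm}
\begin{proof}
A variety with a torus action has a nonempty invariant open subset that is the product of an
orbit with a smooth variety on which the action is trivial \cite{Tho86}. So $\Sigma$ has a
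finite filtration by closed subsets with successive differences $(\T/\T')\times U$, where $U$
is smooth and connected. We order these pieces first by $\sum_j\dim L_j$. By semicontinuity of
rank, their preimages are then the successive differences of a filtration of
$\widetilde\Sigma$ by closed subsets. Since $h^m_c$ is subadditive along such a filtration, we
may assume that $\Sigma=(\T/\T')\times U$.

Let $\Gamma$ be $\T$ or $\T_1$. It acts freely and properly on matrices with no zero row, so
$\widetilde\Sigma/\Gamma$ is a smooth variety of dimension at most $kn$. By Poincar\'e duality
it suffices to bound the dimension of
$H^i(\widetilde\Sigma/\Gamma)=H^i_\Gamma(\widetilde\Sigma)$ for $i\le2kn$.

The map $\widetilde\Sigma\to\Sigma$ is a bundle with connected structure group
$\prod_jGL(L_j)$. Its fiber is a product of spaces of surjections onto the $L_j$. Each factor is
empty or homotopy equivalent to a complex Stiefel manifold, with total Betti number
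$2^{\dim L_j}$. The Serre spectral sequence gives
\[
\dim H^i_\Gamma(\widetilde\Sigma)\le2^{k(2k+1)}\max_{j\le i}\dim H^j_\Gamma(\Sigma).
\]
The $j$-th Betti number of the classifying space of a torus of rank at most $k-1$ is at most
$(j+1)^{k-2}$. For $\Gamma=\T_1$, the spectral sequence of the Borel construction therefore
gives $\dim H^j_\Gamma(\Sigma)\le(j+1)^{k-2}\dim H^\bl(\Sigma)$.

For $\Gamma=\T$ we have $H^\bl_\T(\Sigma)=H^\bl(B\T')\otimes H^\bl(U)$. The stabilizer $\T'$ is the
group of units in the algebra of diagonal matrices that preserve every $L_j$, so it is a torus.
If there is no fixed point, then it has rank at most $k-1$, and
$\dim H^j_\T(\Sigma)\le(j+1)^{k-2}\dim H^\bl(U)$. Finally, $\Sigma$ and $U$ have finite homotopy
type, so their Betti numbers are bounded independently of $\F$.
\end{proof}

\subsection{The Betti numbers}

\begin{proof}[Proof of Theorem~\ref{thm:rods}]
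Put $X=X_{\lambda/\mu}$. We write $\approx$ for equality up to $n^{k-2}$ times a constant that
depends only on $k$. Let $\cM$ be the set of $k\times n$ matrices with no zero row such that, for
each $i$, the columns before $a_i$ have rank at most $i-1$ and the columns after $b_i$ have rank
at most $k-i$. Let $\cM_1\subseteq\cM$ be the open subset of matrices of rank $k$. Let
$\cM_2\subseteq\cM$ be the closed subset on which the same bounds hold with the rank replaced by
the number of nonzero rows. Then
\[
\cM_1/GL_k=X,\qquad\cM_2/\T=X^{\mathrm{ab}} .
\]

Membership in each of the three sets is determined by the profile. The corresponding subsets of
$\mathcal P$ depend only on the order of the $2k$ cuts, so there are finitely many possibilities
for each $k$. A profile is fixed by $\T$ exactly when every $L_j$ is a coordinate subspace. In
that case the rank of any union of bands equals its number of nonzero rows. So a matrix in $\cM$
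with fixed profile lies in both $\cM_1$ and $\cM_2$. Lemma~\ref{lm:small} therefore applies to
$\cM\setminus\cM_1$ and to $\cM\setminus\cM_2$. The long exact sequences with compact supports give
\begin{equation}\label{eq:compare}
h^m_c(\cM_1/\T)\approx h^m_c(\cM/\T)\approx h^m(X^{\mathrm{ab}}).
\end{equation}
The space $\cM_1/\T$ is a bundle of affine spaces of dimension $\binom k2$ over the complete flag
bundle of the tautological bundle on $X$. Hence
\begin{equation}\label{eq:flag}
h^m_c(\cM_1/\T)=\sum_{v\in S_k}h^{m-k(k-1)-2\ell(v)}(X).
\end{equation}

Next we show that the $k!$ terms on the right are nearly equal. Put $\widehat X=\cM_1/SL_k$. The
argument for \eqref{eq:flag} also gives $h^m_c(\widehat X)\le h_c^{m+k(k-1)}(\cM_1/\T_1)$. So
$h^m_c(\widehat X)\approx0$ by Lemma~\ref{lm:small}. Since $\widehat X$ is the complement of the
zero section in a line bundle on $X$, there is an exact sequence
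\[
H^m_c(\widehat X)\to H^{m-2}(X)\to H^m(X)\to H^{m+1}_c(\widehat X).
\]
Thus $h^{m-2}(X)\approx h^m(X)$ for all $m$. Together with \eqref{eq:compare}, \eqref{eq:flag} and
Lemma~\ref{lm:abelian}, this gives
\[
k!\,h^m(X)\approx\sum_{\rho\in\Z_{\ge0}^k}h^{m-2|\rho|}(C(\rho)).
\]

By \eqref{eq:boxes} and the nerve theorem, the total Betti number of $C(\rho)\subseteq\R^k$ is
bounded in terms of $k$. A nonzero term has every $\rho_l<n$ and $0\le m-2|\rho|\le k$. Only
$O(n^{k-2})$ such $\rho$ have a repeated entry. The other $\rho$ form free $S_k$-orbits, and
permuting $\rho$ does not change $C(\rho)$ up to homeomorphism. Dividing by $k!$ proves the
theorem.
\end{proof}

\subsection{Universality}
The definition of $C_{a,b}(\rho)$ and the formula \eqref{eq:boxes} make sense for all weakly
increasing $a$ and $b$.

\begin{Prop}\label{prop:gadget}
Let $\cK$ be a nonempty finite simplicial complex. There are $k\ge2$, weakly increasing
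$a,b\in\Z_{\ge0}^k$ with $a_k<b_1$, and $\rho\in\Z_{>0}^k$, such that a union of components of
$C_{a,b}(\rho)$ is homotopy equivalent to $\cK$.
\end{Prop}
\begin{proof}
Let $[s]$ be the vertex set of $\cK$, and let $F_1,\dots,F_q$ be its minimal nonfaces. We may
assume that $q\ge1$, since a simplex is homotopy equivalent to a path with two edges. We use one
rod for each pair $(i,j)$ with $1\le i\le s$ and $0\le j\le q$, so that $k=s(q+1)$. Put $M=2q+2$ and
\[
g(i,j)=\begin{cases}j&\text{if $j=0$ or $i\in F_j$,}\\ q+1&\text{otherwise,}\end{cases}
\qquad\rho_{ij}=\bigl(q+1+i-g(i,j)\bigr)M+\max(j-1,0).
\]
To form $a$, list the numbers $g(i,j)M$ in increasing order. Then add $q$ to the last copy of $0$,
and add $1$ to the last copy of $jM$ for each $1\le j\le q$. Let $b$ be the increasing list of the
numbers $(q+1+i)M+j$.

Write the left end of rod $(i,j)$ as $g(i,j)M+z_{ij}$. Its right end is then
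$(q+1+i)M+z_{ij}+\max(j-1,0)$. Suppose that every $z_{ij}$ lies in $(-1,q+1)$. Then the ends fall
into separated clusters near the multiples of $M$, and these have the same sizes as the clusters
of $a$ and $b$. So the inequalities that define $C(\rho)$ can be read off one cluster at a time:
\begin{enumerate}
\item[(i)] every $z_{ij}\ge0$, and $\max_iz_{i0}\ge q$;
\item[(ii)] $\max_{i\in F_j}z_{ij}\ge1$ for $1\le j\le q$;
\item[(iii)] for each $i$ and each $1\le j\le q+1$, at least $j$ of the numbers
$z_{i0},\ z_{i1},\ z_{i2}+1,\ \dots,\ z_{iq}+q-1$ are at most $j-1$.
\end{enumerate}
These conditions force $z_{ij}\in[0,q]$. So they define a subset of $C(\rho)$ that is both open and
closed.

Lowering each $z_{ij}$ with $j\ge1$ to $\min(z_{ij},1)$ preserves (i)--(iii). This deformation
retracts our subset onto the polyhedron $C'$ where $z_{ij}\le1$ for all $j\ge1$. On $C'$, the number
$z_{ij'}+j'-1$ is at most $j-1$ when $1\le j'<j$, and it exceeds $j-1$ when $j'>j$. So (iii) says
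that $z_{i0}\le q$ and
\[
z_{ij}=0\quad\text{or}\quad z_{i0}\le j-1\qquad(1\le i\le s,\ 1\le j\le q).
\]

By (i), the subpolyhedra $C_i=\{z_{i0}=q\}$ cover $C'$. Let $A\subseteq[s]$ be nonempty. On
$\bigcap_{i\in A}C_i$ we have $z_{ij}=0$ for all $i\in A$ and $j\ge1$. If $A$ contains some $F_j$, then
the intersection is empty by (ii). Otherwise it contains the point with $z_{i0}=0$ and $z_{ij}=1$
for all $i\notin A$ and $j\ge1$. It contracts to this point: first lower the $z_{i0}$ with $i\notin A$
to $0$, and then raise the $z_{ij}$ with $i\notin A$ and $j\ge1$ to $1$. So the nerve of the cover is
$\cK$, and $C'\simeq\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $a$, $b$ and $\rho$ from Proposition~\ref{prop:gadget}, and let $\mu$ and $\lambda$ be $a$ and $b$
in decreasing order. The sequences attached to $N\lambda/N\mu$ are $a'_i=Na_i+i$ and $b'_i=Nb_i+i$.
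Suppose that $\rho'\in\Z^k$ satisfies
\[
N\rho_l-N+k\le\rho'_l\le N\rho_l-k\qquad\text{for all }l.
\]
Then $\rho'_l\le b'_j-a'_i$ if and only if $\rho_l\le b_j-a_i$. These inequalities determine which
boxes in \eqref{eq:boxes} have a common point. By the nerve theorem,
$C_{a',b'}(\rho')\simeq C_{a,b}(\rho)$. There are $(N-2k+1)^k$ such vectors $\rho'$, and they give at
least $(N-2k+1)^k/k!$ distinct partitions. This proves the first claim.

For the second, choose $\cK$ with $p$-torsion in its cohomology, and put $X_N=X_{N\lambda/N\mu}$. Sum
Theorem~\ref{thm:rods} over the $O(N)$ degrees in which either term can be nonzero. This gives
$\dim H^\bl(X_N,\Q)=O(N^k)$ and
\[
\dim H^\bl(X_N,\F_p)-\dim H^\bl(X_N,\Q)
=\sum_{\rho'}\bigl(\dim H^\bl(C(\rho'),\F_p)-\dim H^\bl(C(\rho'),\Q)\bigr)+O(N^{k-1}).
\]
Every summand is nonnegative, and at least $cN^k$ of them are positive. By the universal
coefficient theorem, the left side is twice the minimal number of generators of the $p$-torsion
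subgroup of $H^\bl(X_N,\Z)$.
\end{proof}

\begin{thebibliography}{RWY11}

\bibitem[AP26]{AP26} D.~Anderson and S.~Payne,
\emph{On Chow and Picard groups of Richardson varieties}, arXiv:2610.15161.

\bibitem[BK72]{BK72} A.~K. Bousfield and D.~M. Kan,
\emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Buc26]{Buc26} A.~S. Buch,
\emph{Cominuscule Richardson varieties}, arXiv:2610.18680.

\bibitem[CS02]{CS02} W.~Chach\'olski and J.~Scherer,
\emph{Homotopy theory of diagrams}, Mem. Amer. Math. Soc. \textbf{155} (2002), no.~736.

\bibitem[Dav87]{Dav87} M.~W. Davis,
\emph{The homology of a space on which a reflection group acts}, Duke Math. J. \textbf{55} (1987), 97--104.

\bibitem[Del71]{Del71} P.~Deligne,
\emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del74]{Del74} P.~Deligne,
\emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

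\bibitem[Ehr34]{Ehr34} C.~Ehresmann,
\emph{Sur la topologie de certains espaces homog\`enes}, Ann. of Math. \textbf{35} (1934), 396--443.

\bibitem[ES89]{ES89} G.~Ellingsrud and S.~A. Str{\o}mme,
\emph{On the Chow ring of a geometric quotient}, Ann. of Math. \textbf{130} (1989), 159--187.

\bibitem[Gin91]{Gin91} V.~Ginzburg,
\emph{Perverse sheaves and $\C^*$-actions}, J. Amer. Math. Soc. \textbf{4} (1991), 483--490.

\bibitem[GL24]{GL24} P.~Galashin and T.~Lam,
\emph{Positroids, knots, and $q,t$-Catalan numbers}, Duke Math. J. \textbf{173} (2024); arXiv:2012.09745.

\bibitem[GLL26]{GLL26} T.~Gonzales, T.~Le and C.~Lowen,
\emph{A quasisymmetric analog of Grassmannian Schubert varieties}, arXiv:2609.30257.

\bibitem[HD05]{HD05} R.~A. Hearn and E.~D. Demaine,
\emph{PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic
constraint logic model of computation}, Theoret. Comput. Sci. \textbf{343} (2005), 72--96.

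\bibitem[Hoc77]{Hoc77} M.~Hochster,
\emph{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, Ring theory II, Dekker, 1977, 171--223.

\bibitem[KL74]{KL74} G.~Kempf and D.~Laksov,
\emph{The determinantal formula of Schubert calculus}, Acta Math. \textbf{132} (1974), 153--162.

\bibitem[Mac91]{Mac91} I.~G. Macdonald,
\emph{Notes on Schubert polynomials}, Publ. LaCIM 6, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem[Mar00]{Mar00} S.~Martin,
\emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.

\bibitem[Pro18]{Pro18} N.~Proudfoot,
\emph{The algebraic geometry of Kazhdan--Lusztig--Stanley polynomials}, EMS Surv. Math. Sci. \textbf{5} (2018), 99--127.

\bibitem[Qui71]{Qui71} D.~Quillen,
\emph{The spectrum of an equivariant cohomology ring I}, Ann. of Math. \textbf{94} (1971), 549--572.

\bibitem[Ric92]{Ric92} R.~W. Richardson,
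\emph{Intersections of double cosets in algebraic groups}, Indag. Math. \textbf{3} (1992), 69--77.

\bibitem[RWY11]{RWY11} V.~Reiner, A.~Woo and A.~Yong,
\emph{Presenting the cohomology of a Schubert variety}, Trans. Amer. Math. Soc. \textbf{363} (2011), 521--543.

\bibitem[Seg68]{Seg68} G.~Segal,
\emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES \textbf{34} (1968), 105--112.

\bibitem[Sol66]{Sol66} L.~Solomon,
\emph{The orders of the finite Chevalley groups}, J. Algebra \textbf{3} (1966), 376--393.

\bibitem[Spr84]{Spr84} T.~A. Springer,
\emph{A purity result for fixed point varieties in flag manifolds},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 271--282.

\bibitem[Tho86]{Tho86} R.~W. Thomason,
\emph{Comparison of equivariant algebraic and topological $K$-theory}, Duke Math. J. \textbf{53} (1986), 795--825.

\bibitem[TT20]{TT20} J.~Tao and R.~Travkin,
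\emph{The affine Hecke category is a monoidal colimit}, arXiv:2009.10998.

\end{thebibliography}
\end{document}
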